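# A short proof of Slutskiy's theorem on convex domains in quasi-Fuchsian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slutskiy extended Labourie's realization theorem from smooth metrics to all Alexandrov metrics of curvature at least −1 on the boundary of a thickened surface. We give a short proof of this extension. The needed compactness follows from one inequality, a direct consequence of the fact that projection onto a convex set does not increase length. We use no Margulis lemma, trigonometric estimates, convergence of limit sets or Teichmüller theory.

## 1. Introduction

Let $S$ be a closed connected orientable surface of genus at least 2, and let $M=S\times[-1,1]$. A *metric* on $S$ is a length metric inducing its topology. A metric on $\partial M$ is thus a pair $h=(h^+,h^-)$. Call $h$ *exceptional* if $h^+$ and $h^-$ are both locally isometric to $\mathbb H^2$ and some isometry $(S,h^+)\to(S,h^-)$ is homotopic to the identity.

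A *convex domain* in a complete hyperbolic 3-manifold is a closed set whose preimage in $\mathbb H^3$ is convex and has nonempty interior. The manifold is *quasi-Fuchsian* if it is homeomorphic to $S\times\mathbb R$ and contains a compact convex domain.

**Theorem** (Slutskiy [Sl]). *Let $h$ be a metric on $\partial M$ of curvature $\ge-1$ in the sense of Alexandrov.*

**(a)** *If $h$ is not exceptional, there are a compact convex domain $K$ in a quasi-Fuchsian manifold and a homeomorphism $M\to K$ carrying $h$ to the induced path metric of $\partial K$. Thus $M$ has a hyperbolic metric with convex boundary that induces exactly $h$.*

**(b)** *If $h$ is exceptional, it is induced on the two sides of the totally geodesic surface in a Fuchsian manifold. Moreover, $M$ has a hyperbolic metric with convex boundary whose induced boundary metric is isometric to $h$.*

The statement in [Sl] does not single out exceptional pairs. For these it must be read in one of the two senses in (b), because the conclusion of (a) is impossible. This was noted by Prosanov [Pr], and we include a proof in Section 5. So the theorem above is the full statement.

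### Previous results

Labourie [La] realized all smooth metrics of curvature $>-1$, and Schlenker [Sc] proved uniqueness in that case. Prosanov [Pr] treated hyperbolic cone metrics, on more general 3-manifolds, by a continuity method. Dular and Schlenker [DS] recently proved uniqueness for convex cores. Fillastre, Izmestiev and Veronelli [FIV] proved the analogous existence theorem for cusps.

For general Alexandrov metrics on $\partial M$, the only proof I know is Slutskiy's. He approximates $h$ by smooth metrics, applies Labourie's theorem and passes to a limit. The difficulty is to control that limit. He bounds the distance between the two boundary surfaces using the Margulis lemma and a long trigonometric analysis of two intersecting cylinders. He then identifies the limit group through convergence of limit sets.

### What is new

We start from the same two results as [Sl], stated as (A) and (B) below, and replace the limiting argument. No result of [Sl] is assumed. There are three simplifications.

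1. We place the base point one unit *outside* the convex domain. Its displacements satisfy the two-sided inequality (2). This shows at once that the holonomies subconverge and that the limit is discrete and faithful. The boundary surfaces then cannot drift apart, because the limit group would fix a point at infinity. These few lines replace all of Section 2 of [Sl], though they do not give its explicit distance bound.
2. We take the limits of the two convex sets bounded by *one* surface each. Unlike the domain between the surfaces, these sets cannot collapse. Their limits cover $\mathbb H^3$, which makes it immediate that the limit surfaces touch only in the exceptional case.
3. Compactness of the limit domain follows from its mod 2 fundamental class, with no study of limit sets.

The approximation strategy and Lemma 3 go back to Alexandrov [Al]. The use of dilations of the Klein model in that lemma follows [Sl]. Arguments with a fixed point at infinity or a fundamental class are standard tools in the theory of Kleinian groups.

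## 2. Results used

**(A) Polyhedral approximation** (Alexandrov's method; Richard [R1, Annex A]). Every metric of curvature $\ge-1$ on $S$ is a uniform limit of hyperbolic metrics with finitely many cone points, all of angle less than $2\pi$. Uniform convergence refers to the distance functions on $S\times S$.

**(B) The smooth case** (Labourie [La]). Every smooth Riemannian metric of curvature $>-1$ on $\partial M$ is induced by a hyperbolic metric on $M$ with smooth convex boundary. As for any compact hyperbolic manifold with convex boundary, the developing map embeds the universal cover as a closed convex subset of $\mathbb H^3$ [CEG, Proposition I.1.4.2].

**(C) Textbook topology.** A compact connected orientable irreducible 3-manifold with fundamental group $\pi_1S$ is homeomorphic to $M$ (Stallings; see [He, Theorem 10.6]). Homotopic homeomorphisms of $S$ are isotopic [Ep]. These facts enter only in the last step, to parametrize the domain.

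**(D) Elementary convexity.** The nearest-point projection onto a nonempty closed convex set $A\subset\mathbb H^3$ is 1-Lipschitz [BH, Proposition II.2.4]. Hence:

> A path that avoids the interior of $A$ projects to a path in $\partial A$ of no greater length.

We write $A_n\to A$ if $\operatorname{dist}(\cdot,A_n)\to\operatorname{dist}(\cdot,A)$ locally uniformly. Closed convex sets that meet a fixed ball subconverge to a closed convex set (Blaschke selection). If $A$ has nonempty interior, it is a topological 3-manifold with boundary $\partial A$. We denote the path metric of $\partial A$ by $d_{\partial A}$, with value $\infty$ between different components.

## 3. Three standard lemmas

Let $X$ be the universal cover of $S$, with deck group $G=\pi_1S$.

**Lemma 1.** *Every metric of curvature $\ge-1$ on $S$ is a uniform limit of smooth Riemannian metrics of curvature $>-1$.*

This also follows by rescaling from [R2, §1]. Here is a direct derivation from (A).

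*Proof.* It suffices to treat a cone metric. Near a cone point of angle $2\pi a<2\pi$, the metric is $e^{2u}|dz|^2$ with
$$e^u=\frac{2a|z|^{a-1}}{1-|z|^{2a}}.$$
Thus $\Delta u=e^{2u}$ for $z\neq0$, and $u\to+\infty$ as $z\to0$.

For large $T$, take a smooth concave function $\chi$ with $\chi(t)=t$ for $t\le T$ and $\chi$ constant for $t\ge T+\frac12$. On $[T,T+\frac12]$, concavity gives $t-\chi(t)\le\frac12(1-\chi'(t))$. Using $1+s\le e^s$, we get $\chi'(t)\le e^{2(\chi(t)-t)}$ there, and this inequality is clear for all other $t$. The function $v=\chi(u)$ is smooth across $0$, satisfies $v\le u$, and
$$\Delta v\le\chi'(u)e^{2u}\le e^{2v}.$$
So $e^{2v}|dz|^2$ has curvature $\ge-1$.

Make this change at each cone point. Distances decrease by at most the sum of the original diameters of the discs $\{u\ge T\}$, which tends to $0$ as $T\to\infty$. Scaling by a constant slightly larger than 1 makes the curvature $>-1$. Finally, homeomorphisms of surfaces are uniform limits of diffeomorphisms, so we may take all these metrics smooth for one fixed smooth structure. ∎

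**Lemma 2.** *If metrics $h_n$ on $S$ converge uniformly to a metric $h$, then their lifts $d_n$ to $X$ converge pointwise to the lift $d$ of $h$.*

*Proof.* Choose $\delta>0$ such that every closed $h$-ball of radius $3\delta$ lies in an embedded disc. Take $n$ so large that $\varepsilon_n=\sup|h_n-h|<\delta$.

Given a path of length at most $\delta$ for one of $h,h_n$, replace it by a shortest path for the other metric with the same ends. With each path measured in its own metric, the length grows by at most $\varepsilon_n$. Both paths lie in one $h$-ball of radius $3\delta$, so they are homotopic with fixed ends. A path of length $L$ can be cut into at most $1+L/\delta$ such pieces. Hence
$$|d_n-d|\le\varepsilon_n\bigl(1+\min\{d,d_n\}/\delta\bigr).\qquad∎$$

**Lemma 3** (Alexandrov). *Let $A_n\to A$ be closed convex sets that all contain a fixed ball. If $p_n,q_n\in\partial A_n$ converge to $p,q\in\mathbb H^3$, then $p,q\in\partial A$ and*
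$$\limsup d_{\partial A_n}(p_n,q_n)\le d_{\partial A}(p,q).$$

*Proof.* We have $p\in A$, and support planes of $A_n$ at $p_n$ subconverge to a support plane of $A$ at $p$. So $p\in\partial A$, and likewise $q\in\partial A$.

Use the Klein model with origin at the centre of the ball. Let $c$ be a rectifiable path in $\partial A$ from $p$ to $q$; if there is none, there is nothing to prove. For $\lambda>1$ close to 1, the dilated path $\lambda c$ is a compact subset of $\mathbb H^3\setminus A$. So a fixed neighbourhood of it misses $A_n$ for large $n$.

For large $n$, the path
$$[p_n,\lambda p_n]\cup[\lambda p_n,\lambda p]\cup\lambda c\cup[\lambda q,\lambda q_n]\cup[\lambda q_n,q_n]$$
therefore avoids the interior of $A_n$. The first and last segments do so because the origin is interior to $A_n$. By (D),
$$\limsup d_{\partial A_n}(p_n,q_n)\le\operatorname{dist}(p,\lambda p)+\operatorname{length}(\lambda c)+\operatorname{dist}(\lambda q,q).$$
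As $\lambda\to1$, the dilation tends to the identity in $C^1$ near $c$, so the right side tends to $\operatorname{length}(c)$. ∎

## 4. Proof of part (a)

We pass to subsequences without changing notation.

### Step 1. Two convex sets

Choose smooth metrics $h_n^\pm\to h^\pm$ by Lemma 1. By Lemma 2, their lifts satisfy $d_n^\pm\to d^\pm$. By (B), there are holonomy representations $\rho_n:G\to\mathrm{PSL}_2(\mathbb C)$, invariant closed convex sets $C_n$ with $\partial C_n=\Sigma_n^+\sqcup\Sigma_n^-$, and $\rho_n$-equivariant maps
$$f_n^\pm:(X,d_n^\pm)\to\Sigma_n^\pm$$
that are isometries for the path metrics.

Let $E_n^\pm$ be the set of points outside $C_n$ whose nearest point in $C_n$ lies on $\Sigma_n^\pm$. These two open sets partition the complement of $C_n$. The open half-space beyond a tangent plane of $\Sigma_n^\pm$ is connected, misses $C_n$ and meets $E_n^\pm$. It therefore lies in $E_n^\pm$, and such half-spaces cover $E_n^\pm$.

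Hence $A_n^\pm=\mathbb H^3\setminus E_n^\pm$ is closed, convex and $\rho_n$-invariant, and
$$\partial A_n^\pm=\Sigma_n^\pm,\qquad A_n^+\cup A_n^-=\mathbb H^3.\tag{1}$$

### Step 2. Compactness

Fix $x_0\in X$. Let $y_n^\pm$ be the point at distance 1 from $f_n^\pm(x_0)$ along the outer normal. The open unit ball about $y_n^\pm$ misses $A_n^\pm$. For every $\gamma\in G$,
$$\boxed{\ \min\{1,\ d_n^\pm(x_0,\gamma x_0)\}\ \le\ \operatorname{dist}\bigl(y_n^\pm,\rho_n(\gamma)y_n^\pm\bigr)\ \le\ d_n^\pm(x_0,\gamma x_0)+2.\ }\tag{2}$$
The upper bound is the triangle inequality. For the lower bound, suppose the segment $[y_n^\pm,\rho_n(\gamma)y_n^\pm]$ has length less than 1. Then it misses $A_n^\pm$. By (D), it projects to a path of no greater length in $\Sigma_n^\pm$, joining $f_n^\pm(x_0)$ to $f_n^\pm(\gamma x_0)$.

Move each $C_n$ by an orientation-preserving isometry, so that $y_n^+$ is a fixed point $y^+$. By the upper bound in (2), each sequence $\rho_n(\gamma)$ is bounded. So we may assume that $\rho_n$ converges to a representation $\rho$. By the lower bound,
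$$\inf_{\gamma\ne1}\operatorname{dist}\bigl(y^+,\rho(\gamma)y^+\bigr)\ \ge\ \min\Bigl\{1,\ \inf_{\gamma\neq1}d^+(x_0,\gamma x_0)\Bigr\}>0.$$
Thus **$\rho$ is discrete and faithful**. Since $G$ is torsion-free, $N=\mathbb H^3/\rho(G)$ is an orientable hyperbolic manifold.

Next, **the sequence $y_n^-$ is bounded**. Otherwise a subsequence tends to a point $\xi\in\partial_\infty\mathbb H^3$. For each $\gamma$, the points $\rho_n(\gamma)y_n^-$ then tend to $\rho(\gamma)\xi$. By (2) they stay at bounded distance from $y_n^-$, so they also tend to $\xi$. Hence $\rho$ embeds $G$ in the stabilizer of $\xi$, which is the solvable group of maps $z\mapsto az+b$. This is impossible, since $G$ maps onto a free group of rank 2.

We may therefore assume that $y_n^-\to y^-\in\mathbb H^3$.

### Step 3. The limit surfaces

By (1), $A_n^\pm$ contains the open unit ball about $y_n^\mp$. For large $n$ it thus contains the fixed ball of radius $\frac12$ about $y^\mp$. We may assume that $A_n^\pm\to A^\pm$. The limits are $\rho$-invariant closed convex sets with nonempty interior, and
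$$A^+\cup A^-=\mathbb H^3.\tag{3}$$

Fix a sign and omit it. The points $f_n(x_0)$ are bounded, and
$$\operatorname{dist}\bigl(f_n(x),f_n(x')\bigr)\le d_n(x,x')\longrightarrow d(x,x').$$
A diagonal subsequence of $f_n$ converges on a countable dense set. By the same inequality it converges at every point, to a 1-Lipschitz $\rho$-equivariant map $f:(X,d)\to\mathbb H^3$.

By Lemma 3, $f(X)\subset\partial A$ and
$$d(x,x')=\lim d_{\partial A_n}\bigl(f_n(x),f_n(x')\bigr)\le d_{\partial A}\bigl(f(x),f(x')\bigr)\le d(x,x').$$
The last inequality holds because $f$ does not increase the length of paths. So $f$ preserves path distances, and in particular it is injective.

Its image is open in $\partial A$ by invariance of domain. The map $f$ is proper, since it is equivariant and $G$ acts cocompactly on $X$ and properly on $\mathbb H^3$. So its image is also closed. We conclude that **$f^\pm$ is an equivariant isometry from $(X,d^\pm)$ onto a component $\Sigma^\pm$ of $\partial A^\pm$.**

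### Step 4. The limit surfaces are disjoint

Suppose that $p\in\partial A^+\cap\partial A^-$. Choose open half-spaces $H^\pm$, disjoint from $A^\pm$, with $p\in\partial H^\pm$. By (3), $H^+$ and $H^-$ are disjoint. Since both boundary planes contain $p$, they are the two sides of a single plane $P$. By (3) again,
$$H^\mp\subset A^\pm\subset\overline{H^\mp},$$
so $\partial A^+=\partial A^-=P$.

Both $f^+$ and $f^-$ are then equivariant isometries onto $P$. Thus $h^\pm$ are hyperbolic. The map $(f^-)^{-1}\circ f^+$ commutes with $G$, so it descends to an isometry homotopic to the identity. This makes $h$ exceptional, contrary to assumption.

Hence $\partial A^+$ and $\partial A^-$ are disjoint. By (3), $\partial A^\pm$ lies in $A^\mp$, so it lies in the interior of $A^\mp$. It follows that the convex set $C=A^+\cap A^-$ has nonempty interior and
$$\partial C=\partial A^+\sqcup\partial A^-.$$
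The quotient $K=C/\rho(G)$ is a convex domain in $N$. The maps $f^\pm$ induce isometries from $(S,h^\pm)$ onto two distinct components $S^\pm$ of $\partial K$.

### Step 5. The domain is a compact product

Map $X\times[-1,1]$ to $C$ by sending $\{x\}\times[-1,1]$ at constant speed onto the segment from $f^-(x)$ to $f^+(x)$. This descends to a map $F:(M,\partial M)\to(K,\partial K)$. In homology with $\mathbb Z/2$ coefficients,
$$\partial F_*[M,\partial M]=[S^+]+[S^-]\ne0\quad\text{in }H_2(\partial K).$$
So $H_3(K,\partial K)\ne0$. Since $K$ is a connected 3-manifold, it must be compact, and $F_*[M,\partial M]$ is its fundamental class. The boundary of that class is the sum of all boundary components. Hence $\partial K=S^+\sqcup S^-$.

The manifold $K$ is orientable and has fundamental group $G$. It is irreducible, because its interior is covered by $\operatorname{int}C\cong\mathbb R^3$. By (C), we may identify $K$ with $S\times[-1,1]$ so that $S^\pm=S\times\{\pm1\}$.

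Write $F(x,\pm1)=(\varphi_{\pm1}(x),\pm1)$. The homeomorphisms $\varphi_{-1}$ and $\varphi_1$ are homotopic through $F$, so by (C) they are joined by an isotopy $\varphi_t$. Then
$$(x,t)\mapsto(\varphi_t(x),t)$$
is a homeomorphism $M\to K$ that agrees with $F$ on $\partial M$. It carries $h$ to the induced metric of $\partial K$.

Finally, the closed 1-neighbourhood of $K$ is also a compact convex domain, so it too is homeomorphic to $M$ by (C). Reparametrizing the outer normal rays of $K$ identifies the interior of this neighbourhood with $N$. Thus $N\cong S\times\mathbb R$ is quasi-Fuchsian. This proves (a). ∎

## 5. Exceptional pairs

*Proof of (b).* Write $(S,h^+)=\mathbb H^2/\Gamma$. The two sides of this surface in $\mathbb H^3/\Gamma$ realize $h$.

For the second assertion, let $\tau$ be a Dehn twist about a nonseparating curve. It acts with infinite order on $H_1(S;\mathbb Z)$, while the isometry group of $h^-$ is finite. So $\tau$ is not homotopic to an isometry of $h^-$, and the pair $(h^+,\tau^*h^-)$ is not exceptional. This pair is isometric to $h$, and (a) applies to it. ∎

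The following observation, stated in [Pr], is not needed for the theorem. It shows that the case distinction is necessary.

**Proposition.** *The conclusion of (a) fails for every exceptional $h$.*

*Proof.* We use two standard facts [EM]. First, the boundary of the convex core, counted twice if the core is a surface, is intrinsically hyperbolic. Second, at distance at least $t$ from a convex set, the projection onto that set multiplies lengths by at most $1/\cosh t$.

Suppose that $K$ realizes $h$, and let $K_0\subset K$ be the convex core. By Gauss–Bonnet, $\partial K$ and $\partial K_0$ have the same area. The projection $\partial K\to\partial K_0$ is onto and strictly decreases area outside $K_0$. Hence $\partial K\subset K_0$, and so $K=K_0$.

The lifted boundary component $\Sigma^+$ therefore lies in the boundary of the convex hull of a set at infinity. So it contains a complete unit-speed geodesic $\ell$ of $\mathbb H^3$. Since $h$ is exceptional, there is an equivariant intrinsic isometry $\psi:\Sigma^+\to\Sigma^-$. By cocompactness, $\psi$ moves points a bounded distance, and $\delta=\operatorname{dist}(\Sigma^+,\Sigma^-)>0$.

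The projection of $\psi(\ell(t))$ onto $\ell$ thus stays at bounded distance from $\ell(t)$ for all $t$. But it moves with speed at most $1/\cosh\delta<1$, a contradiction. ∎
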